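# The failure of directional antilocality for stable operators with conical kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we study stable operators $L$ whose kernels are supported in convex cones. Covi, García-Ferrero and Rüland solved the partial data Calderón problem for such operators under the hypothesis of *directional antilocality*, which Ishikawa had asserted for the model kernel $\chi_\Gamma(y)|y|^{-n-2s}$ in the plane. We prove that this hypothesis is false for the model operators, in every dimension $n\ge2$ and for every order and skewness. The result covers all pointed planar and polyhedral cones and all pointed cones with one curved analytic boundary point. The cause is an exact controllability property created by the edge of the kernel: any two real analytic functions are locally the restrictions of $u$ and $Lu$ for some test function $u$. As an application we determine, for circular cones in dimension $n\geq3$, exactly when Runge approximation holds from small measurement sets. Whenever it fails, so does uniqueness from a single measurement.

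## 1. Introduction

The fractional Laplacian is antilocal: a function which vanishes on an open set together with its fractional Laplacian vanishes everywhere [R38, GSU20]. This fact drives the uniqueness theory for the fractional Calderón problem [GSU20, GRSU20].

If the kernel of an operator is supported in a cone, one can at most hope that the function vanishes in the corresponding translates of the cone. This *directional antilocality* is the standing hypothesis of the partial data results in [CGR22, Theorems 2–4]. Its validity is left open there. In dimension $n\ge 2$ the only example offered is a theorem of Ishikawa in the plane [I89, Theorem 2.4], and its extension to higher dimensions is proposed for future work.

We show that no such extension exists, and that the planar statement is itself false. More precisely:

- The model operators are *not* directionally antilocal. The vanishing of $u$ and $Lu$ near a point places no restriction on $u$ in compact subsets of the open cone (Theorem 1).
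- Two edges of the kernel suffice to prescribe $Lu$ *exactly* near a point. In particular, every analytic function is locally $L$-harmonic, with no error (Theorem 2 and Corollary 1.4).
- The conclusions of the theory fail along with its hypothesis. Runge approximation and single measurement uniqueness break down under the natural geometric conditions, and for small measurement sets we find the sharp condition (Theorem 3).

### 1.1. The operators and their edges

Let $n\ge2$ and $s\in(0,1)$. For $0\le a\in L^1(\mathbb S^{n-1})$ we put $K(y)=a(y/|y|)|y|^{-n-2s}$ and
$$
Lu(x)=\int_{\mathbb R^n}\big(u(x)-u(x+y)+c_s(y)\cdot\nabla u(x)\big)K(y)\,dy. \tag{1}
$$
Here $c_s(y)$ equals $0$, $ye^{-|y|/e}$ or $y$ for $s<\frac12$, $s=\frac12$ or $s>\frac12$, respectively.

Throughout, $\Gamma$ is a non-empty, open, convex cone which is *pointed*, i.e. $\overline\Gamma$ contains no line. The *model operators* $A^s_{p,\Gamma}$, $p\in[0,1]$, correspond to $a=p\chi_{-\Gamma}+(1-p)\chi_\Gamma$. We write $\Gamma_p$ for the set where their kernel is positive.

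**Definition 1.1** ([I89], [CGR22, Definition 1.1]). Let $\mathcal C$ be a cone or a double cone. The operator $L$ is *$\mathcal C$-antilocal* if, whenever $u\in C_c^\infty(\mathbb R^n)$ satisfies $u=0=Lu$ in a non-empty open set $U$, one has $u=0$ in $U+\mathcal C$.

Our only assumption on the kernel is local.

**Definition 1.2** (Regular edges). A point $y\in\partial\Gamma\setminus\{0\}$ is a *regular edge point* of $K$ if there are real analytic functions $K_0,h$ near $y$, with $h(y)\ne0$, such that one of the following holds near $y$:

- **(E1)** $\Gamma=\{f>0\}$ with $f$ real analytic and $\nabla f\neq0$, the boundary $\partial\Gamma$ has $n-2$ non-zero principal curvatures, and $K=K_0+\chi_\Gamma f^\sigma h$ for some $\sigma>-1$.
- **(E2)** $\overline\Gamma$ coincides with a pointed polyhedral cone, $y$ lies on an extreme ray of this cone, and $K=K_0+\chi_\Gamma h$.

A *regular pair* consists of two regular edge points on different rays of the same cone $\Gamma$.

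**Example 1.3.** The kernel of $A^s_{p,\Gamma}$ has a regular pair for all $s$ and $p$ in each of the following cases:

- (a) $n=2$;
- (b) $\Gamma$ is polyhedral;
- (c) $n\geq3$, and $\partial\Gamma$ is analytic with $n-2$ non-zero principal curvatures near one point, as for a circular cone.

The same holds if the kernel is multiplied by a positive analytic function of $y/|y|$, or is changed arbitrarily away from the two rays.

### 1.2. Flexibility in place of antilocality

**Theorem 1** (Failure of directional antilocality). *Assume that $K$ has a regular pair, and let $D$ be any open set containing it. Let $g\in C_c^\infty(\mathbb R^n\setminus\{0\})$ be such that $K$ is real analytic near $\operatorname{supp}g$. Then there is $u\in C^\infty_c(\mathbb R^n)$ with*
$$
u=0=Lu\ \text{ near the origin},\qquad u-g\in C_c^\infty(D).
$$
*In particular, $L$ is neither $\Gamma$-antilocal nor $(-\Gamma\cup\Gamma)$-antilocal, where $\Gamma$ is the cone of the pair. In all cases of Example 1.3, and for all $s\in(0,1)$ and $p\in[0,1]$, the operator $A^s_{p,\Gamma}$ is not $\Gamma_p$-antilocal.*

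For $n=2$ and $p\in\{0,1\}$ this contradicts [I89, Theorem 2.4] as it is quoted in [CGR22, Lemma 5.5]. We rely on that formulation and have not examined the original proof.

If $u$ is supported well inside the cone, the model operator acts on it like the fractional Laplacian, and antilocality does hold [CGR22, Lemma 5.7]. The point of Theorem 1 is that everything inside the cone can be hidden by a correction near two points of its boundary. This follows from a stronger statement.

**Theorem 2** (Exact exterior controllability). *Let $D\subset\mathbb R^n$ be open and let $x_1,\dots,x_m\notin\overline D$ be distinct. Assume that for every $j$ there are two points $z\in D$ such that the two vectors $z-x_j$ form a regular pair, and $K$ is real analytic near $z-x_i$ for all $i\ne j$.*

*Then for every $R>0$ there is $\rho>0$ with the following property. If the real functions $F_j$ extend to bounded holomorphic functions on the polydiscs of radius $R$ centred at $x_j$, then there is $u\in C_c^\infty(D)$ such that*
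$$
Lu=F_j\quad\text{in }B_\rho(x_j),\qquad j=1,\dots,m.
$$

**Corollary 1.4** (Analytic Cauchy data are unconstrained). *Assume that $K$ has a regular pair and vanishes outside $-\overline\Gamma\cup\overline\Gamma$. For any functions $v,F$ which are real analytic near the origin there is $u\in C_c^\infty(\mathbb R^n)$ with $u=v$ and $Lu=F$ near the origin.*

For the fractional Laplacian the case $F=0$ holds up to an arbitrarily small error [DSV17], and the error cannot be removed. Indeed, for $v=x_1^2$ antilocality would force $\partial_1^3u\equiv0$.

Theorem 1 does not require the kernel to vanish anywhere. This gives the following classification.

**Corollary 1.5.** *Let $n=2$ and let $a\not\equiv0$ be even and piecewise constant, with finitely many jumps. Then $L$ is antilocal in the interior of the support of $K$ if and only if it is a multiple of the fractional Laplacian.*

### 1.3. The inverse problem

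Let $L=A^s_{1/2,\Gamma}$ and let $\Omega$ be a bounded, connected Lipschitz domain. We call $q\in L^\infty(\Omega)$ *admissible* if zero is not a Dirichlet eigenvalue of $L+q$ in $\Omega$. For $f\in C_c^\infty(\mathbb R^n)$ we then denote by $u_{q,f}\in H^s(\mathbb R^n)$ the solution of
$$
(L+q)u=0\ \text{ in }\Omega,\qquad u-f\in\widetilde H^s(\Omega).
$$
The measurement is $Lu_{q,f}|_W$, where $W\subset\mathbb R^n\setminus\overline\Omega$ is open.

Assuming directional antilocality, [CGR22] obtains Runge approximation and uniqueness whenever $\Omega$ is covered by the cones $x\pm\Gamma$ with $x\in W$. We show that for small measurement sets a covering by several cones is never enough.

**Theorem 3** (The sharp geometric condition). *Let $n\ge3$. Assume that $\partial\Gamma\setminus\{0\}$ is real analytic with $n-2$ non-zero principal curvatures at every point. Let $X\subset\mathbb R^n\setminus\overline\Omega$ be finite and non-empty, and let $W=X+B_\rho(0)$ with $0<\rho<\operatorname{dist}(X,\Omega)$. Set*
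$$
\mathcal R_q=\{u_{q,f}|_\Omega:\ f\in C_c^\infty(W)\}.
$$

*(i) Suppose that $\Omega\subset x+\Gamma$ or $\Omega\subset x-\Gamma$ for some $x\in X$. Then $\mathcal R_q$ is dense in $L^2(\Omega)$ for every $\rho$ and every admissible $q$. Moreover, $f$ and $Lu_{q,f}|_W$ determine $u_{q,f}$, and hence determine $q$ wherever $u_{q,f}\neq0$.*

*(ii) Otherwise, the following holds for all sufficiently small $\rho$. For every admissible $q$ the closure of $\mathcal R_q$ has infinite codimension in $L^2(\Omega)$. Moreover, there are $f\in C_c^\infty(\mathbb R^n)$ and an infinite dimensional family of admissible potentials $q\in C^\infty(\overline\Omega)$ for which $u_{q,f}>0$ in $\overline\Omega$ and the measurements $Lu_{q,f}|_W$ all coincide.*

**Example 1.6.** Let $\Gamma=\{y_1>|y'|\}$, $\Omega=B_{3/2}(3e_1)$ and $X=\{e_2,-e_2\}$. The centre of $\Omega$ has distance $\sqrt2<\frac32$ from the boundary of each of the cones $\pm e_2+\Gamma$, so (ii) applies.

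Nevertheless $\overline\Omega\subset X+\Gamma$. Indeed, a point with $y_1>0$ outside both cones satisfies $y_1^2\le1+|y'|^2$, and hence $|y-3e_1|^2\ge\frac72$. Thus the geometric conditions of [CGR22, Theorem 2] hold for small $\rho$, even with compact inclusion, and Runge approximation fails.

Let us state the limits of these results.

- We do not treat kernels without a regular pair.
- In case (ii) we do not decide whether infinitely many measurements determine $q$.
- The datum $f$ in (ii) equals one near $\overline\Omega$. Its exterior restriction lies in a space $\widetilde H^s$, as required in [CGR22, Theorem 4], only if $s<\frac12$.

The implications in [CGR22, Theorems 1–4], and the results there which use the full exterior, are not affected.

### 1.4. Relation to the literature

Antilocality holds for non-integer powers of elliptic operators with analytic coefficients [L82]. Its one-sided version on the line is due to Ishikawa [I86, I88]; our argument needs two independent directions and does not affect these results. Lin [Lin26] recovers angular densities from exterior data, using analyticity on the whole sphere when the measurement sets are separated.

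Berger and Schilling [BS26] characterize antilocality of Lévy operators through the density of the translates of the Lévy measure. They give counterexamples in which this measure vanishes, or has a polynomial or exponential density, on a ball. Inside their cones, the model kernels have no degeneracy of this kind.

The closest precursor of Theorem 1 is [CGR22, Lemma 6.2]. There an explicit tensor product shows that a sum of one-dimensional operators along the coordinate axes is not antilocal. We show that the boundary rays of a solid cone produce the same effect, although no such formula is available.

By the usual duality between control and observation [Lio88], Theorem 2 amounts to an observability estimate for $K*\phi$, where $\phi$ is supported in a cube of small size $\rho$. Near an edge, $K*\phi$ changes from one analytic function to another across a layer of thickness $\rho$. We show that this layer bounds the moments of $\phi$ by $\rho^{\vartheta l}$, where $l$ is the degree of the moment transversal to the edge. In the plane, every monomial has at least half of its degree transversal to one of the two edges, so all moments of high order are controlled. The analytic parts of the kernel see the moments only at a fixed scale, and can be absorbed.

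Moments were used to *prove* antilocality in [GFR20] and [CGR22, Lemma 5.3]. We also use two classical tools: the division of entire functions of exponential type, as in [Mal56], and a polynomial form of the two-constants theorem.

### 1.5. Outline of the article

Section 2 collects elementary facts on moments. In Section 3 we prove the observability estimate, first in the plane and then in all dimensions. Theorems 1 and 2 and their corollaries are derived in Section 4, and Theorem 3 in Section 5. Two geometric lemmas are proved in Appendix A.

## 2. Preliminaries

### 2.1. Notation

We write $Q_\rho=(-\rho,\rho)^n$, and "analytic" means real analytic. The space $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. For $\phi\in C_c^\infty(\mathbb R^n)$ we set
$$
\phi[h]=\int h\phi\,dx,\qquad \|\phi\|_R=\sup_{\alpha\in\mathbb N_0^n}R^{-|\alpha|}\,|\phi[x^\alpha]| .
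$$
The quantity $\|\phi\|_R$ is non-increasing in $R$, and it is finite if $\operatorname{supp}\phi\subset Q_R$.

The convolution $K*\phi$ is only evaluated away from $\operatorname{supp}\phi$. If $u$ and $\phi$ are test functions with disjoint supports, then (1) gives
$$
\int\phi\,Lu\,dx=-\int u\,(K*\phi)\,dy. \tag{2}
$$

### 2.2. Auxiliary results on moments

**Lemma 2.1.** *Let $\phi\in C_c^\infty(Q_R)$.*

*(i) If $h$ is holomorphic on the polydisc of radius $2R$ centred at $0$, then $|\phi[h]|\le2^n\sup|h|\,\|\phi\|_R$.*

*(ii) If $G$ is analytic near a compact set $Z$, there is $C=C(G,Z)$ such that $\sup_Z|G*\phi|\le C\|\phi\|_R$ whenever $R\le1/C$.*

*(iii) If $\phi[1]=0$ and $r\le R$, then $\|\phi\|_R\le (r/R)\|\phi\|_r$.*

*Proof.* For (i), expand $h$ in its Taylor series and use Cauchy's estimates. For (ii), apply (i) to $x\mapsto G(y-x)$ with $y\in Z$. Part (iii) follows from the definition. ∎

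**Lemma 2.2.** *For every cube $V\subset\mathbb R^d$ there is $C_V$ such that all coefficients of any polynomial $P$ of degree at most $M$, $M\geq1$, are bounded by $C_V^M\|P\|_{L^1(V)}$.*

*Proof.* Expand $P$ in products of Legendre polynomials adapted to $V$. There are at most $(M+1)^d$ terms, with coefficients bounded by $C(2M+1)^d\|P\|_{L^1(V)}$. By the three-term recurrence, the monomial coefficients of each product are bounded by $C^M$. ∎

**Lemma 2.3** (Division). *Let $\phi,\eta\in C_c^\infty(Q_{r/2})$ with $\eta\ge0$ and $\int\eta=1$. Then $\|\phi\|_{33r}\le\|\eta*\phi\|_r$.*

*Proof.* Let $\Phi(\zeta)=\phi[e^{\zeta\cdot x}]$ and $H(\zeta)=\eta[e^{\zeta\cdot x}]$ for $\zeta\in\mathbb C^n$. We may assume that $\|\eta*\phi\|_r\le1$. Then $|\Phi H|$ and $|H|$ are both bounded by $e^{r|\zeta|_1}$, and $H(0)=1$.

Fix $\zeta$ and let $\mathfrak m$ denote the mean over the circle $\{z\zeta:|z|=2\}$. Since $\mathfrak m(\log|H|)\ge0$, we have
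$$
\mathfrak m(\log^+|1/H|)\le\mathfrak m(\log^+|H|)\le2r|\zeta|_1 .
$$
Hence $\mathfrak m(\log^+|\Phi|)\le4r|\zeta|_1$. The Poisson kernel of the disc $\{|z|<2\}$ at $z=1$ is at most $3$, so $|\Phi(\zeta)|\le e^{12r|\zeta|_1}$. Cauchy's estimates with radii $\alpha_i/(12r)$ give $|\phi[x^\alpha]|\le(12er)^{|\alpha|}$, and $12e<33$. ∎

## 3. An Observability Estimate at the Edge of the Kernel

Both propositions of this section remain true if their constant $C$ is increased.

### 3.1. One edge in the plane

In this subsection $n=2$. The argument of the kernel is denoted by $(t,\nu)$.

**Proposition 3.1.** *Let $\kappa\in L^1_{\rm loc}(\mathbb R^2\setminus\{0\})$ be homogeneous of degree $-2-2s$ and vanish for $\nu<0$. Assume that $\kappa(1,\nu)=\nu^\gamma\beta(\nu)$ for small $\nu>0$, where $\gamma>-1$, $\beta$ is analytic at $0$ and $\beta(0)\ne0$. Let $J\subset(0,\infty)$ be a compact interval of positive length.*

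*Then there is $C\geq1$ such that, for all $0<\rho<1/C$, $\phi\in C_c^\infty(Q_\rho)$, $k\ge C$ and $k/2\le l\le k$,*
$$
|\phi[x_1^{k-l}x_2^l]|\le(C\rho^{1/C})^k\Big(\|\kappa*\phi\|_{L^1(J\times(-\rho,\rho))}+\|\phi\|_{1/C}\Big).
$$

*Proof.* All constants depend only on $\kappa$ and $J$. Let $R$ be a small number, to be fixed in Step 4. We assume that $\rho\le R$ and put
$$
\mathcal M=\|\kappa*\phi\|_{L^1(J\times(-\rho,\rho))}+\|\phi\|_R .
$$

*Step 1: Reduction to an integer exponent.* Choose $\tau\in(0,1]$ such that $N:=\gamma+\tau\in\mathbb N_0$, and let $\mu=2+2s-\tau>1$. Consider the integration operator
$$
Iw(t,\nu)=\int_{-\infty}^\nu(\nu-\nu')^{\tau-1}w(t,\nu')\,d\nu'.
$$
It maps $\nu_+^{\gamma+i}$ to $B(\tau,\gamma+i+1)\nu_+^{N+i}$, and these Beta values are positive and bounded in $i$. Hence, for $t>0$ and $|\nu|/t$ small,
$$
I\kappa=\chi_{\{\nu>0\}}G,\qquad G(t,\nu)=\sum_{j\ge N}b_j\nu^jt^{-\mu-j},\qquad b_N\ne0,\quad|b_j|\le C^{j+1}.
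$$
The function $G$ is analytic near $J\times\{0\}$.

Let $w=I(\kappa*\phi)$. For $t\in J$ the function $\kappa*\phi$ vanishes when $\nu<-\rho$. Thus $\|w\|_{L^1(J\times(-\rho,\rho))}\le C\mathcal M$, and on this rectangle
$$
w(t,\nu)=\int_{x_2<\nu}G(t-x_1,\nu-x_2)\phi(x)\,dx .
$$

*Step 2: Isolating the edge.* For $m\in\mathbb N_0$ and $t\in J$ define
$$
\Phi_m(t)=\phi\Big[\int_0^{x_2}G(t-x_1,\nu-x_2)\,\nu^m\,d\nu\Big].
$$
We apply Fubini's theorem and write $\int_{x_2}^\rho=\int_0^\rho-\int_0^{x_2}$. This gives
$$
\int_{-\rho}^\rho w(t,\nu)\,\nu^m\,d\nu=\int_0^\rho(G*\phi)(t,\nu)\,\nu^m\,d\nu-\Phi_m(t).
$$
By Step 1 and Lemma 2.1(ii), for small $R$ we obtain
$$
\|\Phi_m\|_{L^1(J)}\le C\rho^m\mathcal M. \tag{3}
$$

*Step 3: Expansion in homogeneous terms.* Let $(\mu)_j=\mu(\mu+1)\cdots(\mu+j-1)$, so that $j!\le(\mu)_j\le\mu^jj!$. We have
$$
\int_0^{x_2}(\nu-x_2)^j\nu^md\nu=\frac{(-1)^jj!\,m!}{(j+m+1)!}\,x_2^{j+m+1},\qquad
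(t-x_1)^{-\mu-j}=\sum_{i\ge0}\frac{(\mu)_{i+j}}{(\mu)_j\,i!}\,x_1^it^{-\mu-j-i}.
$$
We set
$$
Y_{k,l}=\frac{\phi[x_1^{k-l}x_2^l]}{(k-l)!\,l!},\qquad c_j=\frac{(-1)^jj!\,b_j}{(\mu)_j},
$$
so that $c_N\ne0$ and $|c_j|\le C^{j+1}$. Collecting the terms with $i+j+m+1=k$, we find
$$
t^{\mu-m-1}\Phi_m(t)=\sum_{k\ge m+N+1}e_{m,k}\,t^{-k},\qquad
e_{m,k}=m!\,(\mu)_{k-m-1}\sum_{j=N}^{k-m-1}c_jY_{k,m+1+j}. \tag{4}
$$
All series converge absolutely for small $R$. For $0\le m<k$,
$$
4^{-k}k!\le m!\,(\mu)_{k-m-1}\le\mu^kk!. \tag{5}
$$
Since $|Y_{k,l}|\le(2R)^k\|\phi\|_R/k!$, there is a constant $C_1$, independent of $R$ and $m$, such that
$$
|e_{m,k}|\le(C_1R)^k\mathcal M. \tag{6}
$$

*Step 4: Separating the degrees.* By Lemma 2.2 there is $C_2\ge2$ such that the coefficients of any polynomial $P$ of degree at most $M$ are bounded by $C_2^M\|P(1/t)\|_{L^1(J)}$. We now fix $R$ so small that, in addition, $C_1R/\min J\le1/(2C_2)$.

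By (6), the terms of the series in (4) with $k>M$ have a sum of at most $(2C_2)^{-M}\mathcal M$ on $J$. We apply the polynomial bound to the remaining terms and use (3). This yields
$$
|e_{m,k}|\le\big(C^{m+1}C_2^M\rho^m+|J|\,2^{-M}\big)\mathcal M\qquad\text{for all } M\ge k.
$$
Let $k/4\le m<k$ and $\rho\le C_2^{-8}$, and choose
$$
M=\Big\lceil\frac{k\log(1/\rho)}{8\log C_2}\Big\rceil\ge k.
$$
Then $C_2^M\le C_2\rho^{-k/8}$ and $2^{-M}\le\rho^{\vartheta k}$, where $\vartheta=\log2/(8\log C_2)\le\frac18$. Therefore
$$
|e_{m,k}|\le(C\rho^\vartheta)^k\mathcal M\qquad\text{for } k/4\le m<k. \tag{7}
$$

*Step 5: Solving for the moments.* Let $k\ge4(N+1)$ and $k/2\le l\le k$, so that $m=l-N-1$ satisfies $k/4\le m<k$. By (4), (5) and (7), the numbers
$$
Z_l:=\sum_{i=0}^{k-l}c_{N+i}Y_{k,l+i}\qquad\text{satisfy}\qquad |Z_l|\le\frac{(C\rho^\vartheta)^k}{k!}\,\mathcal M .
$$
This is a triangular Toeplitz system for the $Y_{k,l}$. Since $c_N\ne0$, the reciprocal of the convergent power series $\sum_ic_{N+i}z^i$ has coefficients $d_i$ with $|d_i|\le C^{i+1}$, and
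$$
Y_{k,l}=\sum_{i=0}^{k-l}d_iZ_{l+i}.
$$
Hence $|\phi[x_1^{k-l}x_2^l]|\le k!\,|Y_{k,l}|\le(C\rho^\vartheta)^k\mathcal M$. The claim follows after increasing $C$. ∎

### 3.2. Two edges in any dimension

**Proposition 3.2** (Observability). *Let $O\Subset\mathbb R^n\setminus\{0\}$ be an open set containing a regular pair of $K$. There is $C\ge1$ such that, for all $0<\rho<1/C$, $\phi\in C_c^\infty(Q_\rho)$ and $|\alpha|\ge C$,*
$$
|\phi[x^\alpha]|\le(C\rho^{1/C})^{|\alpha|}\Big(\|K*\phi\|_{L^1(O)}+\|\phi\|_{1/C}\Big).
$$

*Proof.* Let $K_\sharp$ be the localized kernel of Lemma A.1. We shrink $O$ so that $K-K_\sharp$ is analytic near $\overline O$. By Lemma 2.1(ii) it then suffices to prove the estimate for $K_\sharp$. Let $V$ be the open set of linear forms which Lemma A.1 associates with $O$.

*Step 1: A fixed linear form.* Let $\ell\in V$, and let $\pi=(\ell_1,\ell_2)$ and $\kappa=\pi_*K_\sharp$ be as in Lemma A.1. Put $\tilde\phi=\pi_*\phi$, where $\pi_*$ denotes the push-forward of densities. For some $c=c(\pi)\ge1$ we have
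$$
\tilde\phi\in C_c^\infty\big((-c\rho,c\rho)^2\big),\qquad\|\tilde\phi\|_{cR}\le\|\phi\|_R\quad\text{for all }R>0.
$$
Moreover, $\kappa*\tilde\phi=\pi_*(K_\sharp*\phi)$ outside this square.

Choose $J$ such that the segment $\overline\Gamma\cap\{\ell_2=0,\ \ell_1\in J\}$ lies in $O$. The map $\pi$ is proper on $\overline\Gamma$. For small $\rho$ it follows that
$$
(\overline\Gamma+Q_\rho)\cap\pi^{-1}\big(J\times(-c\rho,c\rho)\big)\subset O.
$$
Since $K_\sharp*\phi$ vanishes outside $\overline\Gamma+Q_\rho$, we obtain
$$
\|\kappa*\tilde\phi\|_{L^1(J\times(-c\rho,c\rho))}\le\|K_\sharp*\phi\|_{L^1(O)}.
$$

Thus Proposition 3.1 bounds $\phi[\ell_1^{k-l}\ell_2^l]$ for $l\ge k/2$. Exchanging $\ell_1$ and $\ell_2$, it also bounds these moments for $l\le k/2$. As $\ell$ is a linear combination of $\ell_1$ and $\ell_2$, there is an integer $C=C(\ell)$ such that
$$
|\phi[\ell^k]|\le(C\rho^{1/C})^k\Big(\|K_\sharp*\phi\|_{L^1(O)}+\|\phi\|_{1/C}\Big) \tag{8}
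$$
for all $k\ge C$, $\rho<1/C$ and $\phi\in C_c^\infty(Q_\rho)$.

*Step 2: Uniformity.* For each integer $C$, the set of all $\ell\in V$ for which (8) holds with this constant is relatively closed. These sets cover $V$, so by Baire's theorem one of them contains a cube. Now
$$
\phi[\ell^k]=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\phi[x^\alpha]\,\ell^\alpha
$$
is a polynomial of degree $k$ in the coefficients of $\ell$. Lemma 2.2, applied on this cube, concludes the proof. ∎

## 4. Exact Controllability and the Failure of Antilocality

### 4.1. Proof of Theorem 2

Choose open sets $O_j\Subset D$ containing the two points associated with $x_j$. We take them so small that $K$ is analytic near $\overline{O_j}-x_i$ for $i\ne j$, and we put $O=\bigcup_jO_j$.

Fix an integer $C$ for which Proposition 3.2 holds for all the sets $O_j-x_j$. By Lemma 2.1(ii) we may also assume that
$$
\|K*\psi\|_{L^1(O_j-x_i)}\le C\|\psi\|_{1/C}\qquad\text{for } i\ne j,\ \psi\in C_c^\infty(Q_{1/C}).
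$$
Let $r=C\rho^{1/C}$. We fix $\rho<1/C$ so small that $mC^2r\le\frac12$, $66r\le R$ and $O+Q_\rho\Subset D$, and that the closed cubes $x_j+\overline{Q_\rho}$ are pairwise disjoint and do not meet $\overline D$. Note that $\rho\le r\le 1/C$.

*Step 1: Absorption.* Let $\psi_j\in C_c^\infty(Q_\rho)$ have vanishing moments of all orders less than $C$, and let $\psi=\sum_j\psi_j(\cdot-x_j)$. Proposition 3.2 and Lemma 2.1(iii) give
$$
\begin{aligned}
\|\psi_j\|_r&\le\|K*\psi_j\|_{L^1(O_j-x_j)}+\|\psi_j\|_{1/C}\\
&\le\|K*\psi\|_{L^1(O)}+C\sum_i\|\psi_i\|_{1/C}
\le\|K*\psi\|_{L^1(O)}+C^2r\sum_i\|\psi_i\|_r .
\end{aligned}
$$
All these quantities are finite. Summing over $j$ and absorbing the last term, we obtain
$$
\sum_j\|\psi_j\|_r\le2m\,\|K*\psi\|_{L^1(O)}. \tag{9}
$$

*Step 2: Removing the moment condition.* Fix $0\le\eta\in C_c^\infty(Q_{\rho/2})$ with $\int\eta=1$, and let $\eta_1=\partial_1^C\eta$. For arbitrary $\phi_j\in C_c^\infty(Q_{\rho/2})$, the functions $\psi_j=\eta_1*\phi_j$ satisfy the assumptions of Step 1. Integration by parts shows that
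$$
|(\eta*\phi_j)[x^\alpha]|\le|\psi_j[x^{\alpha+Ce_1}]|,
$$
and so $\|\eta*\phi_j\|_r\le\|\psi_j\|_r$. By Lemma 2.3, $\|\phi_j\|_{33r}\le\|\psi_j\|_r$.

Let $\phi=\sum_j\phi_j(\cdot-x_j)$, and let $F$ equal $F_j$ on $x_j+Q_{\rho/2}$. Lemma 2.1(i) and (9) yield
$$
\Big|\int F\phi\,dx\Big|\le2^{n+1}m\,\max_j\sup|F_j|\ \|K*\eta_1*\phi\|_{L^1(O)}. \tag{10}
$$

*Step 3: Duality.* By (10), the map $(K*\eta_1*\phi)|_O\mapsto-\int F\phi$ is a well-defined, bounded linear functional on a subspace of $L^1(O)$. By the Hahn–Banach theorem it is represented by some $u_0\in L^\infty(O)$. Set
$$
u(y)=\int_Ou_0(y')\,\eta_1(y'-y)\,dy'.
$$
Then $u\in C_c^\infty(D)$, and by (2)
$$
\int\phi\,Lu=-\int u\,(K*\phi)=-\int_Ou_0\,(K*\eta_1*\phi)=\int F\phi .
$$
Hence $Lu=F_j$ in $x_j+Q_{\rho/2}$ for every $j$. This is the claim, with $\rho/2$ in place of $\rho$. ∎

### 4.2. Proofs of Theorem 1 and of the corollaries

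*Proof of Theorem 1.* We may assume that $0\notin\overline D$. Near the origin $Lg(x)=-\int g(y)K(y-x)\,dy$, and this function is analytic. Theorem 2 with $m=1$ gives $u_1\in C_c^\infty(D)$ with $Lu_1=-Lg$ near the origin. We take $u=g+u_1$.

By Definition 1.2, the kernel is analytic at all points of $\Gamma$ close to a regular edge point. We may therefore choose $g\ne0$ supported in $\Gamma$, and $D$ disjoint from $\operatorname{supp}g$. Then $u$ does not vanish identically in $\Gamma$. For the model operator with $p=1$ we use the cone $-\Gamma$. ∎

*Proof of Corollary 1.4.* It suffices to find $v_0\in C_c^\infty(\mathbb R^n)$ such that, near the origin, $v_0=v$ and $Lv_0$ is analytic. Theorem 2 then provides $u_1$, supported away from the origin, with $Lu_1=F-Lv_0$ near the origin, and we take $u=v_0+u_1$.

After a rotation, $\overline\Gamma\subset\{|y'|\le Ay_1\}$. In the coordinates $y=(\tau,\tau\omega)$ we have
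$$
K(y)\,dy=|\tau|^{-1-2s}b_\pm(\omega)\,d\tau\,d\omega\qquad\text{for }\pm\tau>0,
$$
with integrable functions $b_\pm$ supported in $\{|\omega|\le A\}$. For small $\delta$ we set $v_0=\chi(y_1)\tilde\chi(y')v$. Here $\chi\in C_c^\infty((-2\delta,2\delta))$ equals one on $[-\delta,\delta]$, and $\tilde\chi\in C_c^\infty(\{|y'|<4(A+1)\delta\})$ equals one for $|y'|\le3(A+1)\delta$. For $|x|<\delta/4$ the cut-off $\tilde\chi$ has no effect on $Lv_0(x)$.

In the part of (1) with $|\tau|<\delta/2$ we may replace $v_0$ by $v$. By Taylor's formula the integral converges uniformly for small complex $x$, so this part is analytic. For $|\tau|>\delta/2$ the terms containing $v(x)$ and $\nabla v(x)$ are analytic as well.

In the remaining term we substitute $t=x_1+\tau$. For $\tau>0$ it becomes
$$
-\int b_+(\omega)\int_{x_1+\delta/2}^{2\delta}\chi(t)\,v\big(t,x'+(t-x_1)\omega\big)\,(t-x_1)^{-1-2s}\,dt\,d\omega .
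$$
The integral over $(\delta,2\delta)$ is holomorphic in $x$ near $0$. So is the integral from $x_1+\delta/2$ to $\delta$, since $\chi=1$ there. The case $\tau<0$ is the same. ∎

*Proof of Corollary 1.5.* Constant densities are covered by [GSU20, Theorem 1.2]. A non-constant, even, piecewise constant density jumps on at least two distinct lines. Two non-parallel jump rays bound a pointed sector $\Gamma$. They provide a regular pair of type (E2), with $K_0$ the analytic continuation of $K$ from outside $\Gamma$. We apply Theorem 1 with $g\neq0$ supported in an open sector where $a$ is a positive constant, and with $D$ disjoint from $\operatorname{supp}g$. ∎

## 5. Runge Approximation and the Inverse Problem

Let $L=A^s_{1/2,\Gamma}$. This operator is symmetric, and its symbol is comparable to $|\xi|^{2s}$. We put $B_q(u,v)=\langle Lu,v\rangle+(qu,v)_{L^2(\Omega)}$.

For admissible $q$ and $h\in L^2(\Omega)$, the equation $(L+q)w=h$ in $\Omega$ has a unique solution $w\in\widetilde H^s(\Omega)$ [CGR22, Proposition 3.2]. For $f\in C_c^\infty(W)$ it satisfies
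$$
(h,u_{q,f})_{L^2(\Omega)}=B_q(w,u_{q,f}-f)=-B_q(w,f)=-\langle Lw,f\rangle. \tag{11}
$$
Thus $h$ is orthogonal to $\mathcal R_q$ if and only if $Lw=0$ in $W$.

*Proof of Theorem 3.*

*Step 1: Part (i).* This is the argument of [CGR22, Lemma 5.7]. By symmetry we may assume that $\Omega\subset x+\Gamma$. Choose $x'\in W\cap(x-\Gamma)$. Then $\overline\Omega\subset z+\Gamma$ for all $z$ near $x'$.

For $w\in\widetilde H^s(\Omega)$, the function $Lw$ therefore agrees near $x'$ with a positive multiple of $(-\Delta)^sw$. If $Lw=0$ in $W$, then $w$ and $(-\Delta)^sw$ both vanish near $x'$, and $w=0$ by [GSU20, Theorem 1.2]. Density follows from (11). The last assertion follows by taking for $w$ the difference of two solutions with the same datum $f$.

*Step 2: Invisible functions.* Assume that we are in case (ii). We claim that for small $\rho$ the space
$$
\mathcal N=\{w\in C_c^\infty(\Omega):\ Lw=0\text{ in }W\}
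$$
has infinite dimension.

For $x\in X$ let $\Sigma_x=x+(-\partial\Gamma\cup\partial\Gamma)$. The function $K(\cdot-x)$ is analytic outside $\Sigma_x$. Let $X'$ be the set of those $x\in X$ for which $\Omega$ meets $x+\Gamma$ or $x-\Gamma$.

Let $x\in X'$. The connected set $\Omega$ meets one of these two cones but is not contained in it, so it meets the boundary of that cone. By Lemma A.2, some relatively open piece of this boundary lies in $\Omega$ and avoids all $\Sigma_{x'}$ with $x'\in X\setminus\{x\}$. Since $n\ge3$, this piece contains two points on different rays from $x$.

Choose an open set $D\Subset\Omega$ containing all the points just selected, and an open ball $Z$ with
$$
\overline Z\subset\Omega\setminus\Big(\overline D\cup\bigcup_{x\in X}\Sigma_x\Big).
$$
This is possible if $D$ is small. The hypotheses of Theorem 2 hold for $D$ and the points of $X'$.

For $g\in C_c^\infty(Z)$, the function $Lg$ is bounded and holomorphic on polydiscs around the points of $X'$ whose radius does not depend on $g$. Hence there is $\rho>0$, independent of $g$, and for each $g$ a function $u\in C_c^\infty(D)$, such that $L(g+u)=0$ in $X'+B_\rho(0)$. If $X'$ is empty we take $u=0$.

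For $x\in X\setminus X'$, the compact set $\overline Z\cup\overline D$ does not meet $x\pm\overline\Gamma$. Therefore $L(g+u)=0$ in $B_\rho(x)$ as well, after decreasing $\rho$ independently of $g$. Thus $g+u\in\mathcal N$. Since $g+u=g$ in $Z$, the claim follows.

*Step 3: Failure of Runge approximation.* For admissible $q$, the map $w\mapsto(L+q)w|_\Omega$ is injective from $\mathcal N$ into $L^2(\Omega)$. By (11) its range is orthogonal to $\mathcal R_q$.

*Step 4: Failure of uniqueness.* Let $\lambda_1>0$ be the first Dirichlet eigenvalue of $L$ in $\Omega$. Choose $f\in C_c^\infty(\mathbb R^n)$ with $0\le f\le1$ and $f=1$ on a ball containing $\overline\Omega$. We take the ball so large that $\|Lf\|_{L^\infty(\Omega)}<\lambda_1/4$.

For $w\in\mathcal N$ with $\|w\|_{L^\infty}<\frac12$ and $\|Lw\|_{L^\infty(\Omega)}<\lambda_1/4$ we define
$$
q_w=-\frac{L(f+w)}{1+w}\in C^\infty(\overline\Omega).
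$$
Then $\|q_w\|_{L^\infty(\Omega)}<\lambda_1$, so $q_w$ is admissible. Consequently $u_{q_w,f}=f+w$, which is positive in $\overline\Omega$. In particular, the map $w\mapsto q_w$ is injective. Finally, $Lu_{q_w,f}=Lf$ in $W$ for all such $w$. ∎

**Remark 5.1** (One-sided operators in the plane). The Runge approximation stated in case (b) of [CGR22, Proposition 5.23] relies on Ishikawa's theorem, and it is false as well. Let $\Gamma=(0,\infty)^2$, $s<\frac12$, $q=0$, and write $A_p=A^s_{p,\Gamma}$.

By Theorem 1 there is $u\in C_c^\infty(Q_T)$ which does not vanish identically in $\Gamma$ and satisfies $u=0=A_0u$ in $Q_{2\delta}$. Put
$$
W=Q_\delta,\qquad\Omega=(-\delta,T)^2\setminus[-\delta,2\delta]^2 .
$$
Then $\Omega\subset W+\Gamma$ and $W\subset\Omega-\Gamma$, as required there for $p=1$.

Since $s<\frac12$, the non-zero function $w=\chi_{W+\Gamma}\,u$ lies in $\widetilde H^s(\Omega)$. The set $W+\Gamma$ is invariant under translation by $\Gamma$, so $A_0w=A_0u$ in $W+\Gamma$. Hence $A_0w=0$ in $W$, while $h=A_0w|_\Omega$ is bounded, and is non-zero by coercivity. As $A_1$ is the adjoint of $A_0$, the computation (11) shows that $h$ is orthogonal to all solutions of $A_1v=0$ in $\Omega$ with data in $C_c^\infty(W)$.

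## Appendix A. Technical Results on Cones

**Lemma A.1.** *Let $y_1,y_2\in\partial\Gamma$ be a regular pair of $K$. There is $K_\sharp\in L^1_{\rm loc}(\mathbb R^n\setminus\{0\})$, homogeneous of degree $-n-2s$ and supported in $\overline\Gamma$, such that $K-K_\sharp$ is analytic near $y_1$ and $y_2$.*

*Moreover, for every open set $O\ni y_1,y_2$ there is a non-empty open set $V$ of linear forms with the following property. Every $\ell\in V$ is a linear combination of two forms $\ell_1,\ell_2$ such that:*

*(i) $\ell_1,\ell_2\ge0$ on $\overline\Gamma$, and $\overline\Gamma\cap\ker\ell_1$ and $\overline\Gamma\cap\ker\ell_2$ are distinct rays, both of which meet $O$;*

*(ii) the push-forward $\kappa$ of $K_\sharp$ under $\pi=(\ell_1,\ell_2)$ satisfies the assumptions of Proposition 3.1, and so does $(t,\nu)\mapsto\kappa(\nu,t)$.*

*Proof.*

*Step 1: Localization.* Take small balls $B_j$ around $y_j$ in which (E1) or (E2) holds with $h\ne0$, and which generate disjoint cones. In $B_j\setminus\overline\Gamma$ we have $K_0=K$. Thus $K_0$ satisfies Euler's equation there, and by analyticity it does so in all of $B_j$. Hence $K-K_0$ is homogeneous in $B_j$. We extend it homogeneously to the cone generated by $B_j$, and by zero outside the two cones. This defines $K_\sharp$.

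*Step 2: Choice of the forms.* There are linear forms $\xi_j\ge0$ on $\overline\Gamma$ which vanish in $\overline\Gamma$ exactly on the ray through $y_j$. In case (E1) we take the form defining the tangent hyperplane, and in case (E2) a form exposing the extreme ray. In both cases the contact set is the ray near $y_j$, and hence everywhere by convexity.

The form $\theta=\xi_1+\xi_2$ is positive on $\overline\Gamma\setminus\{0\}$, so $S=\overline\Gamma\cap\{\theta=1\}$ is compact. On $S$, the form $\xi_1$ attains its minimum only at $p_1=y_1/\theta(y_1)$ and its maximum only at $p_2=y_2/\theta(y_2)$. For $\ell$ in a small neighbourhood $V$ of $\xi_1$ we put
$$
\ell_2=\ell-\big(\min_S\ell\big)\,\theta,\qquad\ell_1=\big(\max_S\ell\big)\,\theta-\ell .
$$
Their sum is a positive multiple of $\theta$. Hence $\ell$ lies in their span and $\pi$ is proper on $\overline\Gamma$.

The minimizers of $\ell$ on $S$ are close to $p_1$. In case (E1), $\ell_2$ defines a tangent hyperplane at a nearby point of type (E1), so it vanishes in $\overline\Gamma$ on a single ray. In case (E2), the only minimizer is the vertex $p_1$. The same reasoning applies to $\ell_1$ and $p_2$. This proves (i), with rays that meet $O\cap B_1$ and $O\cap B_2$ if $V$ is small.

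*Step 3: The push-forward.* The function $\kappa$ is locally integrable away from the origin, homogeneous of degree $-2-2s$, and supported in the closed positive quadrant.

Pick $z_0\in B_1\cap\overline\Gamma\cap\ker\ell_2$ and let $t_0=\ell_1(z_0)>0$. On the hyperplane $\{\ell_1=t_0\}$ we use affine coordinates $(z,\nu)\in\mathbb R^{n-2}\times\mathbb R$ centred at $z_0$, with $\nu=\ell_2$. Up to a positive constant, $\kappa(t_0,\nu)$ is the integral of $K_\sharp$ in $z$. As $\nu\to0$, the domain of integration shrinks to $z_0$. If $n=2$ there is nothing to integrate.

In case (E1), the function $f$ is a positive analytic multiple of $\nu-\varphi(z)$, where $\varphi$ has a non-degenerate minimum $\varphi(0)=0$. By the analytic Morse lemma we may assume that $\varphi(z)=|z|^2$. With an analytic function $c$ satisfying $c(0,0)\ne0$, we obtain
$$
\kappa(t_0,\nu)=\int_{|z|^2<\nu}(\nu-|z|^2)^\sigma c(z,\nu)\,dz=\nu^{\sigma+\frac{n-2}2}\int_{|z|<1}(1-|z|^2)^\sigma c(\sqrt\nu\,z,\nu)\,dz .
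$$
The last integral is analytic and even in $\sqrt\nu$, and hence analytic in $\nu$. It does not vanish at $\nu=0$.

In case (E2), the slice of $\overline\Gamma$ at a small height $\nu$ is $\nu P$, where $P$ is a bounded polytope with non-empty interior. Thus
$$
\kappa(t_0,\nu)=\nu^{n-2}\int_Pc(\nu z,\nu)\,dz,
$$
again with $c$ analytic and $c(0,0)\ne0$.

In both cases homogeneity gives the required form of $\kappa(1,\nu)$. The other ray is treated in the same way. ∎

**Lemma A.2.** *Let $\Gamma$ be as in Theorem 3 and let $\Sigma_x=x+(-\partial\Gamma\cup\partial\Gamma)$. If $x\ne x'$, then $\Sigma_x\cap\Sigma_{x'}$ is closed and nowhere dense in $\Sigma_x$.*

*Proof.* The intersection is clearly closed. Suppose that the two cones share an open piece $\Sigma$ of hypersurface, which we may take away from their vertices. At each $y\in\Sigma$ the tangent space contains $y-x$ and $y-x'$. Hence the constant vector $e=x-x'$ is tangent to $\Sigma$ everywhere.

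Differentiating along $\Sigma$, we find that $e$ lies in the kernel of the second fundamental form. By assumption this kernel is spanned by $y-x$. Thus $\Sigma\subset x+\mathbb Re$, which is impossible since $\dim\Sigma=n-1\ge2$. ∎
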